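\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\seq}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Magnetic Schr\"odinger equation in a cylinder]{A short proof of stability for the magnetic Schr\"odinger inverse problem in infinite cylindrical domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bellassoued, Kian and Soccorsi showed that the Dirichlet-to-Neumann map of the dynamic Schr\"odinger equation in an infinite cylinder determines the electric potential uniquely and the magnetic field H\"older-stably. We give a short proof of this theorem. It combines Green's formula and the conservation of the $L^2$-norm with explicit wave packets crossing the cylinder obliquely. The decay and structural conditions originally imposed on the magnetic potential are not needed. With one more step, the same argument recovers the field and the electric potential H\"older-stably on any bounded part of the cylinder, from measurements on a slightly longer part of the boundary.
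\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem}
Let $\Omega:=\omega\times\R$, where $\omega\subset\R^2$ is a simply connected bounded domain of class $C^2$. We write $\Gamma:=\pd\Omega$, denote the exterior unit normal by $\nu$, and split vectors of $\R^3$ as $x=(x',x_3)$. Given $T>0$ and real-valued potentials $A\in W^{1,\infty}(\Omega)^3$ and $q\in L^\infty(\Omega)$, we are concerned with the system
\begin{equation}\label{ibvp}
\left\{\begin{array}{ll}
(i\pd_t+\Delta_A+q)u=0, & \mbox{in } Q:=(0,T)\times\Omega,\\
u(0,\cdot)=0, & \mbox{in } \Omega,\\
u=f, & \mbox{on } \Sigma:=(0,T)\times\Gamma,
\end{array}\right.
\end{equation}
where $\Delta_A:=\Delta+2iA\cdot\nabla+i(\nabla\cdot A)-|A|^2$. The inverse problem is to recover $q$ and the magnetic field $\dd A$, which we identify with $\operatorname{curl}A$, from the Dirichlet-to-Neumann (DN) map
$$\Lambda_{A,q}f:=(\pd_\nu+iA\cdot\nu)u_{|\Sigma}.$$

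\subsection{Physical motivations}
Problem \eqref{ibvp} models a charged particle in a long quantum wire. A fast particle crosses the wire along an almost straight line, and picks up a phase given by the circulation of $A$ along that line. Unless the line is nearly parallel to the axis, the particle visits only a bounded part of the wire. The proof below follows this picture.

\subsection{State of the art}
In bounded domains, H\"older stability of the magnetic field was obtained by Bellassoued and Choulli \cite{BC}, using geometric optics (GO) solutions. It was extended to simple manifolds in \cite{B} and to time-dependent potentials in \cite{KS,KT}. In scattering theory, the recovery of line integrals by fast wave packets is the method of Enss and Weder \cite{EW}, which Arians \cite{Ar} applied to magnetic fields.

The infinite cylinder was treated by Bellassoued, Kian and Soccorsi \cite{BKS}, whose main theorem is the subject of this note. We refer throughout to the arXiv version of May 2016. Their GO solutions travel perpendicularly to the axis and are built on a mollified magnetic potential. We know of no other proof of their theorem. Later work on waveguides includes \cite{K,KSo} for the stationary magnetic equation and \cite{KZ} for a wave equation.

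\subsection{Well-posedness}
We shall only use Dirichlet data $f=U_{|\Sigma}$ with
$$U\in\sT:=C_0^\infty((0,T);H^2(\Omega)).$$
For such data, Lemma \ref{l-fwd} provides a unique solution of \eqref{ibvp} in
$$\cZ:=C^1([0,T];L^2(\Omega))\cap C([0,T];H^2(\Omega)),$$
so that $\Lambda_{A,q}f\in L^2(\Sigma)$. With $H^{2,1}(\Sigma):=H^2(0,T;L^2(\Gamma))\cap L^2(0,T;H^1(\Gamma))$, we put
\begin{equation}\label{delta}
\delta:=\sup\left\{\norm{(\Lambda_{A_1,q_1}-\Lambda_{A_2,q_2})U_{|\Sigma}}_{L^2(\Sigma)};\ U\in\sT,\ \norm{U}_{H^{2,1}(\Sigma)}\leq1\right\}.
\end{equation}
In \cite{BKS} the DN map is defined by transposition, for all $f\in H^{2,1}(\Sigma)$ with $f(0,\cdot)=\pd_tf(0,\cdot)=0$. By Green's formula, solutions in $\cZ$ are transposition solutions. Hence $\delta$ is at most the operator norm $\norm{\Lambda_{A_1,q_1}-\Lambda_{A_2,q_2}}$ used there.

\subsection{Non uniqueness}
Let $\Psi\in W^{2,\infty}(\Omega,\R)$ vanish on $\Gamma$. Multiplication by $e^{-i\Psi}$ preserves $\cZ$ and boundary values, and $(\nabla+iA+i\nabla\Psi)(e^{-i\Psi}u)=e^{-i\Psi}(\nabla+iA)u$. Therefore
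\begin{equation}\label{gauge}
\Lambda_{A+\nabla\Psi,q}=\Lambda_{A,q},
\end{equation}
which is why one looks for $\dd A$ rather than $A$.

\subsection{Main results}
We consider two pairs of real-valued potentials such that
\begin{equation}\label{H1}
\norm{A_j}_{W^{2,\infty}(\Omega)}+\norm{q_j}_{W^{1,\infty}(\Omega)}\leq M,\quad j=1,2,
\end{equation}
and
\begin{equation}\label{H2}
\pd_x^\alpha A_1=\pd_x^\alpha A_2\ \mbox{ on }\Gamma,\quad|\alpha|\leq1.
\end{equation}

\begin{theorem}\label{T1}
Assume \eqref{H1}--\eqref{H2}. There is a constant $C=C(T,\omega,M)$ such that
\begin{equation}\label{main}
\norm{\dd A_1-\dd A_2}_{L^\infty(\Omega)}\leq C\delta^{1/132}.
\end{equation}
Moreover, if $\Lambda_{A_1,q_1}=\Lambda_{A_2,q_2}$, then $(\dd A_1,q_1)=(\dd A_2,q_2)$.
\end{theorem}

This contains \cite[Theorem 1.2]{BKS}. There, each $A_j$ differs from a fixed $A_*\in W^{2,\infty}(\Omega)^3$ by a $W^{2,\infty}$ field whose first two components lie in $L^\infty_{x_3}(\R;H^2_0(\omega))$, and whose third component vanishes on $\Gamma$ with its derivatives up to order two. Such a field is $C^1$ up to the boundary and vanishes on $\Gamma$ with its gradient, so \eqref{H2} holds. The norm in \eqref{main} dominates the $L^\infty_{x_3}(\R;L^2(\omega))$-norm estimated in \cite{BKS}. We do not use the remaining hypotheses of that theorem. These are the $C^3$ regularity and decay of the third component, a bound on its primitive, and the equation
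\begin{equation}\label{extra}
\sum_{k=1}^2\pd_{x_k}(\pd_{x_3}a_k-\pd_{x_k}a_3)=0,\quad\mbox{where }(a_1,a_2,a_3):=A_2-A_1.
\end{equation}

The argument can also be localized. Write $\Omega_r:=\omega\times(-r,r)$. Define $\delta_r$ as in \eqref{delta}, with $U$ supported in $\{|x_3|<r\}$ and the $L^2$-norm taken over $\Sigma\cap\{|x_3|<r\}$.

\begin{theorem}\label{T2}
Assume \eqref{H1}--\eqref{H2}, and let $0<r<r'$. There are an absolute constant $\mu\in(0,1)$ and a constant $C=C(T,\omega,M,r,r')$ such that
\begin{equation}\label{local}
\norm{\dd A_1-\dd A_2}_{L^\infty(\Omega_r)}+\norm{q_1-q_2}_{L^\infty(\Omega_r)}\leq C\delta_{r'}^{\mu}.
\end{equation}
\end{theorem}

Taking $r=1$, $r'=2$ and translating along the axis, we get $\norm{q_1-q_2}_{L^\infty(\Omega)}\leq C\delta^\mu$. In \cite{BKS}, stability for $q$ is obtained only under a gauge condition.

Theorems 1.3 and 1.4 of \cite{BKS} follow as well. Their statements on partial data assume that the relevant suprema over $x_3\in\R$ equal the suprema over $(-r,r)$, so \eqref{local} applies. Their bound on $A_2-A_1$ itself concerns the case $a_3=0=\pd_{x_1}a_1+\pd_{x_2}a_2$. In that case, Poincar\'e's inequality and an integration by parts give $\norm{A_2-A_1}_{L^2(\omega)}\leq C\norm{\pd_{x_1}a_2-\pd_{x_2}a_1}_{L^2(\omega)}$ on each cross section.

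\subsection{Comments}
The travelling GO ansatz, and the integration along rays which produces the exponential of the circulation, are those of \cite{BC,BKS}. A pointwise bound on this exponential is obtained by concentrating the amplitude in \cite{KT}. The proof is shortened by three changes.

First, we never construct exact GO solutions. Proposition \ref{p-key} compares two DN maps on arbitrary trial functions, with an error which is a product of two residuals. This is the mechanism of Kohn's variational principle in scattering theory \cite{Ko}. It removes the $H^1$ estimates of correction terms used in \cite{BKS,KT}.

Second, we estimate the exponential before differentiating it. In \cite{BKS} the potential enters a test function which is differentiated three times, and so it must be mollified. Here two derivatives suffice. Neither the mollification of $A_j$, nor the special test functions, nor the partition of unity is needed.

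Third, we allow oblique rays. Horizontal rays see only the axial component of the field, and \cite{BKS} reaches the other two through a transverse gauge and \eqref{extra}. With tilted planes, a single estimate gives all three components.

No result of the papers just mentioned is used. We rely only on textbook facts, which are recalled where they are needed.

\subsection{Outlines}
Section \ref{s-fwd} solves the forward problem and proves the comparison inequality. The wave packets are introduced in Section \ref{s-go}, and Section \ref{s-xray} deals with line integrals. The proof of Theorem \ref{T1} is completed in Subsection \ref{s-T1}, and that of Theorem \ref{T2} is given in Subsection \ref{s-T2}.

\section{Analysis of the forward problem}\label{s-fwd}

In this section the magnetic potentials are only assumed to be in $W^{1,\infty}(\Omega,\R)^3$, and the electric ones in $L^\infty(\Omega,\R)$. We write $\seq{\cdot,\cdot}$ and $\seq{\cdot,\cdot}_\Sigma$ for the scalar products of $L^2(Q)$ and $L^2(\Sigma)$, linear in the first argument, and
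$$\norm{F}_*:=\int_0^T\norm{F(t)}_{L^2(\Omega)}\,\dd t.$$

\subsection{Existence and uniqueness}

\begin{lemma}\label{l-fwd}
Let $L:=i\pd_t+\Delta_A+q$ and $U\in\sT$. Then \eqref{ibvp} with $f=U_{|\Sigma}$ has a unique solution $u\in\cZ$, and
$$\norm{u(t)-U(t)}_{L^2(\Omega)}\leq\norm{LU}_*,\quad t\in[0,T].$$
\end{lemma}

\begin{proof}
The Dirichlet Laplacian of $\Omega$ has domain $H^2(\Omega)\cap H^1_0(\Omega)$. This follows, by Fourier transformation in $x_3$, from the same fact in the bounded $C^2$ domain $\omega$. The operator $H:=\Delta_A+q$ differs from $\Delta$ by a symmetric first order operator with bounded coefficients, so it is self-adjoint on the same domain by the Kato--Rellich theorem. Since $LU\in C^1([0,T];L^2(\Omega))$, Duhamel's integral
$$w(t):=i\int_0^te^{i(t-s)H}LU(s)\,\dd s$$
belongs to $\cZ$ and solves $Lw=-LU$ with zero initial and boundary values (see \cite[Section 4.2]{P}). Take $u:=U+w$. The estimate and the uniqueness hold because $e^{itH}$ is unitary.
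\end{proof}

\subsection{Comparing two DN maps}
From now on, $L_j:=i\pd_t+\Delta_{A_j}+q_j$ and $\Lambda_j:=\Lambda_{A_j,q_j}$. We assume $\delta<\infty$ whenever $\delta$ appears.

\begin{Prop}\label{p-key}
If $A_1=A_2$ on $\Gamma$, then for all $U,V\in\sT$ we have
\begin{equation}\label{key}
|\seq{(L_2-L_1)V,U}|\leq\delta\norm{U}_{H^{2,1}(\Sigma)}\norm{V}_{L^2(\Sigma)}+\sum_{j=1}^2\norm{L_jU}_*\norm{L_jV}_*.
\end{equation}
If $U$ and $V$ are supported in $\{|x_3|<r\}$, then $\delta$ may be replaced by $\delta_r$.
\end{Prop}

\begin{proof}
Let $u_j=U+w_j$ be the solution given by Lemma \ref{l-fwd} for $L=L_j$ and $f=U_{|\Sigma}$. Since $L_ju_j=0$, and $V$ vanishes near $t=0$ and $t=T$, Green's formula reads
$$\seq{\Lambda_jf,V}_\Sigma=\seq{f,(\pd_\nu+iA_j\cdot\nu)V}_\Sigma-\seq{U+w_j,L_jV}.$$
The first term on the right does not depend on $j$. Subtracting, we get
$$\seq{U,(L_2-L_1)V}=\seq{(\Lambda_1-\Lambda_2)f,V}_\Sigma+\seq{w_1,L_1V}-\seq{w_2,L_2V}.$$
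Both claims follow, because $\norm{w_j(t)}_{L^2(\Omega)}\leq\norm{L_jU}_*$ for all $t$.
\end{proof}

\section{GO wave packets}\label{s-go}

We now assume \eqref{H1}--\eqref{H2}. The letter $C$ stands for constants depending only on $T$, $\omega$ and $M$.

\subsection{Geometry and notations}
Fix $R>1$ with $\overline\omega\subset\{|x'|<R-1\}$, and put $K:=\{x\in\R^3;\ |x'|\leq R\}$. We call a unit vector $\theta$ an \emph{admissible direction} if $|\theta'|\geq1/2$. A line with such a direction meets $K$ along a segment of length at most $4R$. For $g$ supported in $K$, the X-ray transform in the direction $\theta$ is
$$\cP_\theta g(y):=\int_\R g(y+s\theta)\,\dd s,\quad y\in\R^3.$$
We call $\Pi$ an \emph{admissible plane} if its unit normal $n$ satisfies $|n_3|\geq1/2$. Every unit vector $\theta\perp n$ obeys $\theta_3^2+n_3^2\leq1$, that is,
\begin{equation}\label{slope}
|\theta'|\geq|n_3|,\qquad|\theta_3|\leq|n'|.
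\end{equation}
Thus all directions in $\Pi$ are admissible, and $\Pi\cap K$ has diameter at most $4R$.

Extend $A:=A_2-A_1$ and $q:=q_2-q_1$ by zero outside $\Omega$. By \eqref{H2} we have $\norm{A}_{W^{2,\infty}(\R^3)}\leq C$, so $B:=\operatorname{curl}A$ is $C$-Lipschitz on $\R^3$. Since $\Omega$ is uniformly Lipschitz, there is a bounded extension operator from $W^{2,\infty}(\Omega)$ to $W^{2,\infty}(\R^3)$ \cite[Chapter VI, Theorem 5]{St}. We use it, with a cutoff in $x'$, to extend $A_1$ to a field supported in $K$. We then set $A_2:=A_1+A$ on $\R^3$.

For an admissible direction $\theta$, put
$$p_j(x):=\int_{-\infty}^0\theta\cdot A_j(x+s\theta)\,\dd s,\qquad I:=\cP_\theta(\theta\cdot A).$$
These integrals extend over segments of length at most $4R$. Differentiating under the integral sign, we find
\begin{equation}\label{phase}
\theta\cdot\nabla p_j=\theta\cdot A_j,\qquad\norm{p_j}_{W^{2,\infty}(\R^3)}+\norm{I}_{W^{2,\infty}(\R^3)}\leq C.
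\end{equation}

\subsection{Building the packets}
Fix a real $\phi\in C_0^\infty(\{|x|<1\})$ with $\int\phi^2=1$, and let $\phi_h(x):=h^{-3/2}\phi(x/h)$. Let $\theta$ be admissible, and take
$$y\in K,\qquad h\in(0,1],\qquad\sigma\geq\sigma_*h^{-2},\quad\mbox{where }\sigma_*:=1+4R/T.$$
For $j=1,2$ and $(t,x)\in Q$, we define
$$U_j(t,x):=e^{i\sigma(x\cdot\theta-\sigma t)}b_j(t,x),\qquad b_j(t,x):=\phi_h\big(x-y-\sigma(2t-T)\theta\big)e^{-ip_j(x)}.$$

\begin{lemma}\label{l-go}
The function $U_j$ lies in $\sT$ and vanishes outside a time interval of length $4R/\sigma$. For $j,k=1,2$, we have
\begin{gather}
\norm{\pd_t^lU_j(t)}_{H^m(\Omega)}\leq C\sigma^{2l+m}\ \ (0\leq l,m\leq2),\qquad\norm{U_j}_{H^{2,1}(\Sigma)}\norm{U_k}_{L^2(\Sigma)}\leq C\sigma^7,\label{size}\\
L_kU_j=2\sigma\theta\cdot(A_j-A_k)U_j+G_{kj},\qquad\norm{G_{kj}}_*\leq C\sigma^{-1}h^{-2}.\label{res}
\end{gather}
Further, for every bounded function $g$ vanishing outside $\Omega$,
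\begin{equation}\label{pair}
2\sigma\seq{gU_j,U_k}=\int_{\R^3}\phi_h^2(z)\,\cP_\theta\big(ge^{i(p_k-p_j)}\big)(y+z)\,\dd z.
\end{equation}
\end{lemma}

\begin{proof}
Put $s:=\sigma(2t-T)$. If $U_j(t)\neq0$, the centre $y+s\theta$ lies in $K$, whence $|s|\leq4R<\sigma T$. This gives the claim on the time support.

The factor $e^{-ip_j}$ is independent of $t$ and bounded in $W^{2,\infty}$. On the other factors, each space derivative costs at most $C\sigma$ and each time derivative at most $C\sigma^2$, since $h^{-1}\leq\sigma$. Hence $U_j\in\sT$ and the first bound in \eqref{size} holds. The trace theorem then bounds the two norms on $\Sigma$ by $C\sigma^6$ and $C\sigma$.

Next, a direct computation gives
$$e^{-i\sigma(x\cdot\theta-\sigma t)}L_kU_j=i(\pd_t+2\sigma\theta\cdot\nabla)b_j-2\sigma(\theta\cdot A_k)b_j+(\Delta_{A_k}+q_k)b_j.$$
By \eqref{phase}, the first term on the right equals $2\sigma(\theta\cdot A_j)b_j$. The last term has $L^2(\Omega)$-norm at most $Ch^{-2}$, and vanishes outside a time interval of length $4R/\sigma$. This proves \eqref{res}.

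Finally, $U_j\overline{U_k}=\phi_h^2(x-y-s\theta)e^{i(p_k-p_j)(x)}$. We obtain \eqref{pair} by substituting $x=y+z+s\theta$ and $\dd s=2\sigma\,\dd t$.
\end{proof}

\section{Preliminary estimates}\label{s-xray}

\subsection{X-ray transform of the magnetic field}

\begin{lemma}\label{l-B}
Let $\Pi$ be an admissible plane with unit normal $n$. For all $y\in\Pi$ and all unit vectors $\theta\perp n$, we have
$$|\cP_\theta(n\cdot B)(y)|\leq C\delta^{1/44}.$$
\end{lemma}

\begin{proof}
The claim is trivial if $\delta>1$. We may also assume $\delta>0$, since \eqref{key} remains true when $\delta$ is increased.

\emph{Step 1: The circulation.} Let $y\in\Pi\cap K$. By Lemma \ref{l-go}, we have $\norm{L_jU_j}_*\leq C\sigma^{-1}h^{-2}$ and $\norm{L_kU_j}_*\leq C$. Apply \eqref{key} with $V=U_1$ and $U=U_2$. Each product in the sum contains a factor $\norm{L_jU_j}_*$, so
$$|\seq{(L_2-L_1)U_1,U_2}|\leq C(\sigma^7\delta+\sigma^{-1}h^{-2}).$$
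As $(L_2-L_1)U_1=-2\sigma(\theta\cdot A)U_1+G_{21}-G_{11}$, the same bound holds for $2\sigma|\seq{(\theta\cdot A)U_1,U_2}|$.

Along a line of direction $\theta$, the function $p:=p_2-p_1$ has derivative $\theta\cdot A$, and it goes from $0$ to $I$. Hence $i\cP_\theta((\theta\cdot A)e^{ip})=e^{iI}-1$, and \eqref{pair} yields
$$\Big|\int_{\R^3}\phi_h^2(z)\big(e^{iI(y+z)}-1\big)\,\dd z\Big|\leq C(\sigma^7\delta+\sigma^{-1}h^{-2}).$$
By \eqref{phase}, the integral differs from $e^{iI(y)}-1$ by at most $Ch$. Choosing $h=\delta^{1/22}$ and $\sigma=\sigma_*h^{-3}$, we obtain
\begin{equation}\label{circ}
|e^{iI(y)}-1|\leq C\delta^{1/22}.
\end{equation}
This extends to all $y\in\Pi$, because $I$ is constant along the line $y+\R\theta$, and is zero if that line misses $K$.

\emph{Step 2: Differentiation.} The unit vector $\eta:=\theta\times n$ is parallel to $\Pi$. By \eqref{circ} and \eqref{phase}, the function $F(\tau):=e^{iI(y+\tau\eta)}-1$ is bounded by $C\delta^{1/22}$ and has a $C$-Lipschitz derivative. Taylor's formula at $\tau=\delta^{1/44}$ gives (this is Landau's inequality)
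$$|\eta\cdot\nabla I(y)|=|F'(0)|\leq\tau^{-1}|F(\tau)-F(0)|+C\tau\leq C\delta^{1/44}.$$
On the other hand, integrating the identity
\begin{equation}\label{curl}
\nabla(\theta\cdot A)-(\theta\cdot\nabla)A=\theta\times B
\end{equation}
along the line, we find $\nabla I=\theta\times\cP_\theta B$. Therefore $\eta\cdot\nabla I=\cP_\theta(n\cdot B)$.
\end{proof}

\subsection{Inversion in a plane}
We include the proof of the following standard estimate.

\begin{lemma}\label{l-inv}
Let $g$ be an $N$-Lipschitz function on a Euclidean plane, whose support has diameter at most $4R$. If the integral of $g$ over every line has modulus at most $\varepsilon$, then $\norm{g}_{L^\infty}\leq CN^{2/3}\varepsilon^{1/3}$.
\end{lemma}

\begin{proof}
Integrating first along the lines orthogonal to $\xi$, we see that $\widehat g(\xi):=\int e^{-ix\cdot\xi}g(x)\,\dd x$ satisfies $|\widehat g(\xi)|\leq4R\varepsilon$. For $\tau>0$, let $\gamma_\tau$ be the Gaussian with $\widehat{\gamma_\tau}(\xi)=e^{-\tau^2|\xi|^2}$. Then $|g-g*\gamma_\tau|\leq CN\tau$, while $|g*\gamma_\tau|\leq C\varepsilon\tau^{-2}$ by Fourier inversion. It remains to optimize in $\tau$.
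\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

Since $q$ may jump across $\Gamma$, we use the averages $q^h(x):=\int\phi_h^2(z)q(x+z)\,\dd z$. They are supported in $K$ and $Ch^{-1}$-Lipschitz, and \eqref{pair} gives
\begin{equation}\label{qpair}
2\sigma\seq{qU_1,U_1}=\cP_\theta q^h(y).
\end{equation}

\subsection{Proof of Theorem \ref{T1}}\label{s-T1}

\subsubsection{Stability estimate}
Let $x_0\in\Omega$, and let $n$ be a unit vector with $|n_3|\geq1/2$. Lemmas \ref{l-B} and \ref{l-inv}, applied in the plane through $x_0$ normal to $n$, give $|n\cdot B(x_0)|\leq C\delta^{1/132}$. Three fixed linearly independent choices of $n$ yield \eqref{main}.

\subsubsection{Uniqueness}
Assume $\delta=0$. Then $B=0$ in $\R^3$, so $A=\nabla\Psi$ for some real function $\Psi$. As $\pd\omega$ is a Jordan curve, the exterior of $\Omega$ is connected, and we may take $\Psi=0$ there. Then $\Psi\in W^{2,\infty}(\Omega)$, since $\omega$ is bounded, and $\Psi=0$ on $\Gamma$. By \eqref{gauge}, we may therefore assume that $A_2=A_1$.

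Now $L_2-L_1=q$, and \eqref{res} gives $\norm{L_kU_1}_*\leq C\sigma^{-1}h^{-2}$ for both $k=1$ and $k=2$. By \eqref{qpair} and \eqref{key} with $U=V=U_1$,
$$|\cP_\theta q^h(y)|\leq C\sigma^{-1}h^{-4},\quad y\in K.$$
Letting $\sigma\to\infty$, we see that $q^h$ has zero integral over every horizontal line. So $q^h=0$ by Lemma \ref{l-inv}, and $q=0$ follows as $h\to0$. \qed

\begin{remark}
Theorem \ref{T1} also holds for complex-valued $q_j$. In that case $\norm{e^{itH}}\leq e^{M|t|}$, so the sum in \eqref{key} gains a factor $e^{MT}$, and $q_j$ is replaced by $\overline{q_j}$ in the operators acting on $V$. Estimate \eqref{res} is unaffected, and the last step gives $\overline q=0$.
\end{remark}

\subsection{Proof of Theorem \ref{T2}}\label{s-T2}
Here constants may also depend on $r$ and $r'$. We let $\delta$ denote any number larger than $\delta_{r'}$, and prove \eqref{local} with $\delta$ in place of $\delta_{r'}$. In view of \eqref{H1}, we may assume that $\delta$ is small.

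\emph{Step 1: Localization.} Put $r'':=(r+r')/2$ and $\kappa:=\min\{1/2,(r'-r)/(20R)\}$. Let $\Pi$ be a plane through $x_0\in\Omega$ whose unit normal satisfies $|n'|\leq\kappa$. Consider a packet with $y\in\Pi\cap K$, $\theta\perp n$ and $h\leq\kappa$. While it meets $\Omega$, its centre stays in $\Pi\cap K$. By \eqref{slope}, it is thus supported where
\begin{equation}\label{slab}
|x_3-x_{0,3}|\leq4R\kappa+h\leq(r'-r)/4.
\end{equation}
For small $\delta$, the proof of Lemma \ref{l-B} in the plane $\Pi$ uses only such packets. If $x_0\in\Omega_{r''}$, they are supported in $\{|x_3|<r'\}$, so the lemma holds with our present $\delta$. Using Lemma \ref{l-inv} and three independent normals with $|n'|\leq\kappa$, we get
$$|B|\leq C\rho^2\ \mbox{ in }Z:=\R^2\times(-r'',r''),\quad\mbox{where }\rho:=\delta^{1/264}.$$

\emph{Step 2: Change of gauge.} As is usual in bounded domains (see e.g. \cite{CP}), we pass to a gauge in which $A$ is small. Let $e_1:=(1,0,0)$ and
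$$\Psi_0(x):=\int_{-\infty}^0e_1\cdot A(x+se_1)\,\dd s.$$
Then $\norm{\Psi_0}_{W^{2,\infty}(\R^3)}\leq C$ by \eqref{phase}. Integrating \eqref{curl} with $\theta=e_1$ over the half-line, we find $|\nabla\Psi_0-A|\leq C\rho^2$ in $Z$. In particular, $|\nabla\Psi_0|\leq C\rho^2$ on $\Gamma\cap Z$. On each closed curve $\pd\omega\times\{x_3\}$, the function $\Psi_0$ vanishes where $x_1$ is minimal. Integration along this curve gives $|\Psi_0|\leq C\rho^2$ on $\Gamma\cap Z$. By Taylor's formula,
$$|\Psi_0|\leq C\rho^2\quad\mbox{and}\quad|\nabla\Psi_0|\leq C\rho\quad\mbox{in }Z\cap\{\operatorname{dist}(\cdot,\Gamma)\leq\rho\}.$$
Choose a real $\chi\in C_0^\infty(\omega)$, equal to $1$ at distance at least $\rho$ from $\pd\omega$, with $|\pd^\alpha\chi|\leq C\rho^{-|\alpha|}$ for $|\alpha|\leq2$. The field
$$E:=A-\nabla(\chi\Psi_0)=(A-\nabla\Psi_0)+\nabla\big((1-\chi)\Psi_0\big)$$
belongs to $W^{1,\infty}(\Omega)^3$, vanishes on $\Gamma$, and satisfies
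\begin{equation}\label{E}
|E|\leq C\rho,\qquad|\nabla\cdot E|\leq C\quad\mbox{in }\Omega_{r''}.
\end{equation}
By \eqref{gauge}, the operator $\tilde L_2:=i\pd_t+\Delta_{A_1+E}+q_2$ has the same DN map as $L_2$. Moreover,
$$\tilde L_2-L_1=q+D,\qquad D:=2iE\cdot\nabla+i(\nabla\cdot E)-E\cdot(2A_1+E).$$

\emph{Step 3: The electric potential.} Take $h:=\rho^{1/18}$ and $\sigma:=\sigma_*h^{-9}$, so that $\rho+\sigma^7\delta\leq C\sigma^{-2}$. Let $x_0\in\Omega_r$, let $\Pi$ be the horizontal plane through $x_0$, and let $U_1$ be a packet with $y\in\Pi\cap K$ and $\theta_3=0$. By \eqref{slab}, the bounds \eqref{E} hold on its support. Lemma \ref{l-go} then gives
$$\norm{(q+D)U_1}_*\leq C(\sigma^{-1}+\rho),\qquad|\seq{DU_1,U_1}|\leq C\rho,$$
where the second bound uses $\int_\Omega(\nabla\cdot E)|U_1|^2=-\int_\Omega E\cdot\nabla|U_1|^2$. In particular, both $\norm{L_1U_1}_*$ and $\norm{\tilde L_2U_1}_*$ are at most $C\sigma^{-1}h^{-2}$. We apply Proposition \ref{p-key} to $L_1$ and $\tilde L_2$, with $U=V=U_1$. Together with \eqref{qpair}, it yields
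$$|\cP_\theta q^h(y)|\leq C\sigma\big(\rho+\sigma^7\delta+\sigma^{-2}h^{-4}\big)\leq C\sigma^{-1}h^{-4}\leq Ch^5.$$
Lemma \ref{l-inv} now gives $|q^h(x_0)|\leq Ch^{-2/3}h^{5/3}=Ch$.

If $\operatorname{dist}(x_0,\Gamma)>h$, then $|q(x_0)-q^h(x_0)|\leq Ch$ by \eqref{H1}. For small $h$, any other point of $\Omega_r$ is joined to such a point by a segment of length at most $2h$, normal to $\Gamma$ and contained in $\Omega_r$. Hence $|q|\leq Ch=C\delta^{1/4752}$ in $\Omega_r$. With Step 1, this proves \eqref{local} for $\mu=1/4752$. \qed

\end{document}
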